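\documentclass[11pt,a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ \\}

\begin{document}
\title{Axially Symmetric Willmore Spheres with Small Isoperimetric Ratio: Existence and Classification beyond Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study embedded axially symmetric spheres that are critical for the Willmore energy $\W$ with prescribed isoperimetric ratio $\sigma$. For every small $\sigma$ we construct infinitely many of them. The $n$-th one consists of $2n$ nested, almost round spheres joined by catenoidal necks. We then prove that there are no others as long as $\sigma\W^{3/2}$ is small, and we compute their necks and energies. In particular, the convergence to a multiply covered sphere, known for minimizers, holds for all such critical points with $\W=o(\sigma^{-2/3})$. This range is optimal.
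\end{abstract}

{\renewcommand\thefootnote{}
\footnotetext{2020 Mathematics Subject Classification: Primary: 49Q10, 53C42, Secondary: 34E15, 35B07}
\footnotetext{Keywords: Willmore Functional, Isoperimetric Constraint, Critical Points, Catenoidal Necks}}

\section{Introduction}
Let $\Sigma\subset\R^3$ be a smoothly embedded sphere with area $A$, enclosed volume $V$, mean curvature $H$ and Gau\ss{} curvature $K$. Its isoperimetric ratio and its Willmore energy are the scale invariant quantities
$$\sigma:=6\sqrt\pi\,\frac{V}{A^{3/2}}\in(0,1]\qquad\textrm{and}\qquad \W:=\frac14\int_\Sigma H^2\,d\mu .$$
In the membrane model of Canham \cite{canham} and Helfrich \cite{helfrich} without spontaneous curvature, the equilibrium shapes of a vesicle are the critical points of $\W$ at fixed $\sigma$. They satisfy
\begin{equation}\label{EL}
\Delta H+\frac12H(H^2-4K)=a-bH
\end{equation}
with constants $a,b\in\R$, and scale invariance forces $3aV=2bA$. In this article, a \emph{solution} is a smoothly embedded, axially symmetric sphere that satisfies \eqref{EL} for some $a$ and $b$. Solutions that differ by a similarity are identified. We write $R_{\max}$ for the largest distance of $\Sigma$ from the axis. A \emph{bulge} is a parallel circle on which the distance from the axis has a local maximum.

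Metsch \cite{metsch} proves that for every $\sigma\in(0,1]$ the Willmore energy has a smooth minimizer among axially symmetric spheres with ratio $\sigma$. He shows that the minimal energy is below $8\pi$ and tends to $8\pi$ as $\sigma\to0^+$, and that in this limit the minimizers converge to a double sphere with one catenoidal neck. His arguments rest on minimality and on the bound $\W<8\pi$. We dispense with both. First, we show that the minimizer is only the first of infinitely many solutions.

\begin{theorem}[Infinitely Many Solutions]\label{thmA}
There exists $\sigma_0>0$ such that for all $\sigma\in(0,\sigma_0]$ and all $n\in\N$ there is a solution $\Sigma_{n,\sigma}$ with isoperimetric ratio $\sigma$ and exactly $2n$ bulges. As $\sigma\to0^+$, we have $\W[\Sigma_{n,\sigma}]/(8\pi n)\to1$ uniformly in $n$.
\end{theorem}

The threshold $\sigma_0$ does not depend on $n$. So for a fixed small ratio, the energies of solutions are unbounded. Second, we prove that these surfaces are the only solutions up to energies of order $\sigma^{-2/3}$.

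\begin{theorem}[Classification]\label{thmB}
There exists $\eta_0>0$ with the following property. Let $\Sigma$ be a solution with $\sigma\W^{3/2}\leq\eta_0$, or more generally with $V\leq\eta_0R_{\max}^3$. Then $\sigma\leq\sigma_0$, the number of bulges of $\Sigma$ is an even number $2n$, and $\Sigma=\Sigma_{n,\sigma}$.
\end{theorem}

Third, we describe the singular limit. The number of sheets is allowed to tend to infinity.

\begin{theorem}[Convergence to a Multiple Sphere]\label{thmC}
Consider a sequence of solutions $\Sigma$ with $R_{\max}=1$ and $\sigma\W^{3/2}\to0$. Let $2n$ be the number of bulges and put $\kappa:=\sigma\sqrt n$. The following statements hold:
\begin{enumerate}[(1)]
\item After rigid motions, $\Sigma$ converges to the unit sphere in Hausdorff distance. It consists of $2n$ nested sheets, each of which converges smoothly to the unit sphere away from its necks. Consecutive sheets are joined by $2n-1$ necks, which alternate between the two poles.
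\item Number the necks from the outside and let $\epsilon_i$ be the waist radius of the $i$-th neck. After translation and scaling by $1/\epsilon_i$, this neck converges locally smoothly to a catenoid. Uniformly in $m$,
$$\epsilon_{2m-1}=\Big(\frac{\sqrt2}3+o(1)\Big)\frac{\kappa}{|\log\kappa|}\qquad\textrm{and}\qquad\epsilon_{2m}=\Big(\frac{16}3+o(1)\Big)\,m(n-m)\,\kappa^2\,\epsilon_1 .$$
\item The energy is $\displaystyle\W=8\pi n-\Big(\frac{4\pi}9+o(1)\Big)\frac{n\kappa^2}{|\log\kappa|}$.
\end{enumerate}
Conversely, suppose that $\sigma_k\to0^+$ and that the surfaces $\Sigma_{n_k,\sigma_k}$, scaled to $R_{\max}=1$, converge to a round sphere in Hausdorff distance. Then $\sigma\W^{3/2}\to0$ along this sequence.
\end{theorem}

Theorem \ref{thmA} allows any choice of $n_k$, so the last statement shows that the hypothesis $\sigma\W^{3/2}\to0$ cannot be weakened. For bounded energy, Theorems \ref{thmA}--\ref{thmC} immediately give an exact count.

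\begin{corollary}
Let $W_0>0$. For all sufficiently small $\sigma$, there are exactly $\lfloor W_0/8\pi\rfloor$ solutions with ratio $\sigma$ and $\W\leq W_0$. If $8\pi\leq W_0<16\pi$, the only one is the minimizer from \cite{metsch}. For $W_0=16\pi$ this is false.
\end{corollary}

Without symmetry, minimizers were constructed by Schygulla \cite{schygulla}, and their catenoidal neck was found by Kuwert and Li \cite{kuwertli}. Scharrer, Schlierf and West \cite{ssw} recently carried out the corresponding bubbling analysis in higher genus, again at the energy level $8\pi$. Choksi and Veneroni \cite{cv} minimize the Helfrich energy among systems of axially symmetric surfaces. Critical points were obtained by bifurcation from the round sphere by Nagasawa and Takagi \cite{nt}, and by a gradient flow by Rupp \cite{rupp}. To our knowledge, it was not known that one ratio admits infinitely many embedded solutions, and there was no classification above $8\pi$.

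Numerically computed solutions can be found in \cite{seifert} and, at higher energies, in \cite{reboucas}. Nested spheres joined by necks appear in experiments and simulations with confined vesicles \cite{sakashita}, and they serve as competitors for a confinement problem in \cite{mr}. The fact that the curvatures on the two sides of a thin neck have to match is the neck condition of \cite{fourcade}. We use the first integral of Zheng and Liu \cite{zl}. For $a=b=0$ the profile curves are the hyperbolic elasticae of \cite{ls}, and the quantity $J$ below is a known constant of motion; see \cite{tu} for an account.

Our results concern small $\sigma$ and embedded, axially symmetric surfaces. When $\sigma n^{3/2}$ is not small, we prove existence of $\Sigma_{n,\sigma}$ but not uniqueness.\\

The article is organized as follows. In Section \ref{secPrelim} we rewrite \eqref{EL} as a first order system that is regular on the axis. Section \ref{secSheets} reduces the passage through sheets and necks to a recursion. Theorem \ref{thmA} is proven in Section \ref{secEx}. In Section \ref{secThin} we show that every solution of small volume is described by the recursion, and Section \ref{secUniq} completes the proofs of Theorems \ref{thmB} and \ref{thmC}. The analysis of a single neck is deferred to Appendix \ref{app}.

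\section{Preliminaries}\label{secPrelim}

\paragraph{General Notation}\ \\
The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on the number of sheets. We put
$$\ell(J):=J\log\frac1{|J|},\qquad \ell(0):=0 .$$
This function is odd, and it is increasing near $0$.

\paragraph{Profile Curves}\ \\
We parameterize a profile curve $(r,z)$ in the half plane $r>0$ by hyperbolic arc length $t\in\R$ and denote its tangent angle by $\psi$. Thus $r_t=r\cos\psi$ and $z_t=r\sin\psi$. The principal curvatures are $k_1=\psi_t/r$ and $k_2=\sin\psi/r$, and $H=k_1+k_2$. An embedded profile is oriented so that the planar region $\Omega$ between it and the axis lies on its left. Then
$$A=2\pi\int r^2\,dt,\qquad V=\pi\int r^3\sin\psi\,dt=2\pi\int_\Omega r\,dr\,dz .$$
The vector field $(x_1,x_2,0)$ has tangential divergence at least $1$. Hence $A\leq R_{\max}\int|H|\,d\mu$, so $A\leq4\W R_{\max}^2$, and
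\begin{equation}\label{thin}
V\leq\sigma\W^{3/2}R_{\max}^3 .
\end{equation}

\paragraph{The First Order System}\ \\
Put $Y:=rH-2\sin\psi$ and $X:=\frac12HY+br$. Then $X_t=\psi_tH_t-(X-2br)\cos\psi$, and \eqref{EL} reads $H_{tt}=ar^2-XY-2br\sin\psi$. So \eqref{EL} is equivalent to
$$\big((H_t-iX)e^{i\psi}\big)_t=ar^2e^{i\psi}+i(X-2br).$$
The expression $(H_t-iX)e^{i\psi}$ vanishes at a smooth pole, so its real part is $ar^2/2$. Calling its imaginary part $\gamma$, we obtain
\begin{equation}\label{sys}
\begin{aligned}
r_t&=r\cos\psi, &\qquad H_t&=\tfrac12ar^2\cos\psi+\gamma\sin\psi,\\
\psi_t&=rH-\sin\psi, & \gamma_t&=-\gamma\cos\psi+\tfrac32ar^2\sin\psi-2br,
\end{aligned}
\end{equation}
together with the constraint
\begin{equation}\label{con}
H(rH-2\sin\psi)+2\gamma\cos\psi-ar^2\sin\psi+2br=0 .
\end{equation}
The left-hand side of \eqref{con}, multiplied by $r$, is a first integral of \eqref{sys}. An \emph{orbit} is a trajectory of \eqref{sys} that satisfies \eqref{con}. Reversing the computation shows that every orbit with $r>0$ generates a surface satisfying \eqref{EL}. The system is analytic also at $r=0$.

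We call $J:=r\gamma$ the \emph{charge}, and we put $E:=H^2+\gamma^2$. From \eqref{sys} and \eqref{con} we get
\begin{align}
J_t&=\tfrac32ar^3\sin\psi-2br^2,\label{Jt}\\
\psi_t^2&=\sin^2\psi-2J\cos\psi+ar^3\sin\psi-2br^2,\label{FI}\\
\psi_{tt}&=\sin\psi\cos\psi+\tfrac12ar^3\cos\psi+J\sin\psi,\label{EQ}\\
E_t&=J(H^2-2b+2ar\sin\psi)+aHr^2\cos\psi.\label{Et}
\end{align}
The charge vanishes at the poles, so integrating \eqref{Jt} gives $3aV=2bA$. Consequently
\begin{equation}\label{sigma}
\sigma^2=\frac{16\pi b^2}{a^2A}=\frac{36\pi}{V}\Big(\frac{2b}{3a}\Big)^3\qquad\textrm{if }a\neq0 .
\end{equation}

\paragraph{Symmetries}\ \\
Under scaling, $ar^3$, $br^2$ and $J$ are invariant. The \emph{reflection} replaces $(z,\psi,H,a)$ by $(-z,-\psi,-H,-a)$ and preserves $J$. The \emph{time reversal} replaces $(t,z,\psi,\gamma)$ by $(-t,-z,\pi-\psi,-\gamma)$. It preserves $a$, $b$ and $H$, and changes the sign of $J$.

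\paragraph{Caps}\ \\
The points $(r,\psi,H,\gamma)=(0,0,h,0)$ are equilibria. With $r$ as the independent variable, $u=(\psi,H-h,\gamma)$ satisfies an analytic system $ru'=\operatorname{diag}(-1,0,-1)u+O(|r|+|u|^2)$. No eigenvalue of the matrix is a positive integer. By the theorem of Briot and Bouquet, there is therefore a unique analytic solution with $u(0)=0$, and it depends analytically on $h$, $a$ and $b$. We call this orbit the \emph{cap} with pole curvature $h$. By uniqueness $\psi$ is odd in $r$, so the cap generates an analytic surface. For $a=b=0$ it is a sphere of radius $2/|h|$. Evaluating \eqref{EL} at the pole gives, for bounded $h$ and small $a,b,r$,
\begin{equation}\label{capk}
k_2=\frac h2+\frac{a-bh}{16}\,r^2+O\big((|a|+|b|)r^4\big).
\end{equation}

\section{Sheets and Necks}\label{secSheets}

\subsection{From a Neck to a Bulge}
Consider a point of an orbit where $\cos\psi=0$ and $|a|r^3+|b|r^2$ is small. By \eqref{con}, $rH$ is close either to $2\sin\psi$ or to $0$. In the first case the point is a bulge. In the second case we call it a \emph{neck}, and we define its \emph{scale} $\rho:=2/|\gamma|$. Its waist radius is then $\epsilon=\rho|J|/2$. The \emph{orientation} of the arc leaving the neck is $s:=\sign(\gamma\sin\psi)$. We regard the pole of a cap as a neck with $J=0$, $\rho=2/|h|$ and $s=\sign h$.

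The next two lemmas are proven in Appendix \ref{app}. In both, $o(1)$ refers to the limit $(P,B,J)\to0$, and $M:=|P|+|B|$.

\begin{lemma}[Neck Lemma]\label{neck}
Suppose that an orbit leaves a neck with scale $\rho$, charge $J$ and orientation $s$, and that $|a|\rho^3+|b|\rho^2+|J|$ is small. Then $r$ increases until the orbit reaches a bulge with $\sin\psi=s$. Let $R$ and $\bar J$ be the radius and the charge at this bulge, and put $P:=saR^3$ and $B:=bR^2$. Every small triple $(P,B,J)$ occurs in this way. There are continuous functions $G,v,w$ of $(P,B,J)$, smooth for $J\neq0$, such that
$$\log\frac\rho R=G,\qquad \bar J-J=f:=Pv-2Bw,$$
and the area between the neck and the bulge is $2\pi R^2w$. They satisfy
$$G=\big(\tfrac12+o(1)\big)\ell(J)+O(M),\qquad\partial_JG=\big(\tfrac12+o(1)\big)\log\frac1{|J|},\qquad \partial_PG,\ \partial_BG=O(1).$$
Moreover $v,w=1+O(M+|J|)$, and the first derivatives of $v$ and $w$ are bounded.

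The arc has height $R\big(1+O(M+|\ell(J)|)\big)$ and Willmore energy $2\pi+o(1)$. As $(P,B,J)\to0$, it converges locally smoothly to a hemisphere after scaling by $1/R$. If $J\neq0$, it converges locally smoothly to a half catenoid after scaling by $1/\epsilon$.
\end{lemma}

In particular,
\begin{equation}\label{df}
\partial_Pf=1+O(M+|J|),\qquad\partial_Bf=-2+O(M+|J|),\qquad\partial_Jf=O(M).
\end{equation}

\begin{lemma}[Shape of a Sheet]\label{shape}
In Lemma \ref{neck}, let $\rho=1$, $s=1$ and $z=0$ at the neck. Let $\varsigma=\sign J$, where either sign is allowed if $J=0$.
\begin{enumerate}[(1)]
\item There is $r_*>0$ such that, between the neck and the radius $r_*$,
\begin{align}
\varsigma\Big(k_2-1-\frac{a-2b}{16}r^2\Big)&\geq\frac{|J|}{8r^2}-CMr^2\big(r^2+o(1)\big),\label{k2a}\\
\varsigma\Big(k_2-\frac1R\Big)&\geq-C\Big(M+|J|\log\frac1r\Big).\label{k2b}
\end{align}
\item Use polar coordinates about $(r,z)=(0,1)$, with the angle $\theta$ measured from the lower pole. For $\theta$ in a fixed compact subinterval of $(0,\pi)$, the orbit is the polar graph of $1-\varphi(\theta)$, where
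\begin{equation}\label{bulk}
\varphi=\big(\tfrac12+o(1)\big)\ell(J)+(a-2b)\varphi_0(\theta)+O(M^2),\qquad\varphi_0(\theta):=-\log\cos\frac\theta2-\frac12\sin^2\frac\theta2 .
\end{equation}
The function $\varphi_0$ is positive and increasing.
\end{enumerate}
\end{lemma}

\subsection{The Recursion}
A bulge is determined, up to vertical translation, by $R$, $s$ and $\bar J$. By \eqref{df}, the map $J\mapsto J+f(P,B,J)$ is an increasing homeomorphism near $0$. So every bulge with small $P$, $B$ and $\bar J$ is preceded by a neck as in Lemma \ref{neck}. By time reversal it is also followed by one. We call the arc between these two necks a \emph{sheet}. If the charge of a neck is zero, the profile curve ends there in a smooth pole. Otherwise, it continues with a sheet of the opposite orientation.

Let the $i$-th sheet have orientation $s_i$ and bulge radius $R_i$, and let it run from a neck with charge $J_{i-1}$ to a neck with charge $J_i$. Put $P_i:=s_iaR_i^3$, $B_i:=bR_i^2$ and $M_i:=|P_i|+|B_i|$. Applying Lemma \ref{neck} in both time directions gives
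\begin{align}
J_i-J_{i-1}&=f(P_i,B_i,J_{i-1})+f(P_i,B_i,-J_i),\label{recJ}\\
\log(R_i/R_{i+1})&=G(P_{i+1},B_{i+1},J_i)-G(P_i,B_i,-J_i).\label{recR}
\end{align}
As long as all quantities are small, these equations determine first $J_i$ and then $R_{i+1}$, continuously in the data. They imply
\begin{align}
J_i-J_{i-1}&=2P_i-4B_i+O\big(M_i(M_i+|J_{i-1}|+|J_i|)\big),\label{crudeJ}\\
\log(R_i/R_{i+1})&=(1+o(1))\,\ell(J_i)+O(M_i).\label{crudeR}
\end{align}
The heights of the bulges $i$ and $i+1$ differ by $O\big(R_i(M_i+|\ell(J_i)|)\big)$.

\subsection{Stacks}
For the rest of this section, let $a>0$ be small and $0\leq b\leq a$. We start the recursion with
$$J_0=0,\qquad R_1=1,\qquad s_1=1,$$
and continue it as long as the charges are nonnegative. Now $o(1)$ refers to $a\to0$, uniformly in the index.

\begin{definition}
If $J_1,\dots,J_{2n-1}>0$ and $J_{2n}=0$, the orbit closes up to an analytic immersed sphere satisfying \eqref{EL}. We call this surface a \emph{stack} with $2n$ sheets.
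\end{definition}

We group the sheets in pairs. For the $m$-th pair we write
$$p:=aR_{2m-1}^3,\quad B:=bR_{2m-1}^2,\quad (J,\hat J,J'):=(J_{2m-2},J_{2m-1},J_{2m}),\quad\Theta:=\log\frac{R_{2m-1}}{R_{2m+1}},$$
and $\Phi:=J'-J$. We also put $\delta:=a\log\frac1a$.

\begin{lemma}\label{pair}
If $J_1,\dots,J_{i-1}\geq0$, then $R_i\leq2$ and $|J_i|\leq Ca$. So the recursion is well-defined. If the charges up to $\hat J$ are nonnegative, then
\begin{equation}\label{drift}
\Phi=(6+o(1))\,p\,\ell(\hat J)-(8+o(1))B .
\end{equation}
If also $J'\geq0$, then
\begin{equation}\label{stepsize}
\hat J\geq J'+p+B\qquad\textrm{and}\qquad(1-o(1))\,\ell(\hat J)\leq\Theta\leq(2+o(1))\,\ell(\hat J).
\end{equation}
\end{lemma}
\begin{proof}
We argue by induction, so we may assume that \eqref{crudeJ} and \eqref{crudeR} apply. Let $M=p+B$ and $\lambda:=\log(R_{2m-1}/R_{2m})=(1+o(1))\ell(\hat J)+O(M)$. Adding \eqref{crudeJ} for the two sheets gives
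$$\Phi=2p(1-e^{-3\lambda})-4B(1+e^{-2\lambda})+O\big(M(M+\hat J)\big).$$
This is \eqref{drift} up to an error $O(p^2)$. If $B\geq p/4$, the error is $o(B)$. Otherwise $\hat J\geq p/2$ by \eqref{crudeJ}, and the error is $o(p\,\ell(\hat J))$.

For the second sheet, \eqref{crudeJ} reads $\hat J-J'=(2+o(1))p+(4+o(1))B$. If $J'\geq0$, we get $M=o(\ell(\hat J))$ and $J'<\hat J$, so \eqref{stepsize} follows from \eqref{crudeR}. In that case
$$\Phi\leq7p\,\ell(\hat J)\leq3a\big(R_{2m-1}^3-R_{2m+1}^3\big).$$
Summing over the pairs gives $J_{2m}\leq3a$, and $R_{2m+1}\leq1$. The bounds for the next two sheets follow from \eqref{crudeJ} and \eqref{crudeR}.
\end{proof}

The next lemma says that the orbit cannot close if $b$ is too small.

\begin{lemma}\label{never}
There is $c_0>0$ such that $0\leq b\leq c_0a\delta$ implies $J_i>0$ for all $i\geq1$.
\end{lemma}
\begin{proof}
As long as $R_{2m-1}\geq\frac12$ and $J\geq0$, we have $a/5\leq\hat J\leq Ca$. For small $c_0$, Lemma \ref{pair} then gives $\Phi\geq ca\delta$ and $c\delta\leq\Theta\leq C\delta$. So it takes at least $c/\delta$ pairs until the radius drops below $\frac12$. At that point $J\geq c_1a$, with $c_1$ independent of $c_0$.

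From then on, as long as $J\geq c_1a/2$, we have $\hat J\geq c_1a/4$ and $J'>0$, hence $\Theta\geq c\delta$. Also $\Phi\geq-9bR_{2m-1}^2$. The radii decay geometrically, so the total loss of charge is at most $Cb/\delta\leq Cc_0a$. This is less than $c_1a/2$ if $c_0$ is small.
\end{proof}

When $B$ and $J$ are small compared with $p$, we need \eqref{drift} at the level of derivatives.

\begin{lemma}\label{fine}
Let $L:=\log\frac1p$. In the region where $B,J\geq0$ and $p$, $B/p$ and $J/p$ are $o(1)$, the quantity $\Phi$ is a locally Lipschitz function of $(p,B,J)$, and
\begin{gather*}
\Phi=(12+o(1))p^2L-(8+o(1))B,\\
\partial_p\Phi=(24+o(1))pL,\qquad\partial_B\Phi=-8+o(1),\qquad\partial_J\Phi=O(pL).
\end{gather*}
The partial derivatives of $\lambda=\log(R_{2m-1}/R_{2m})$ are $O(L)$. If $J'\geq0$, then $\Theta=(2+o(1))pL$. As a function of $(p,B,J,J')$, it has partial derivatives $O(L)$ in the first three variables and $O(\log\frac1{J'})$ in the last.
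\end{lemma}
\begin{proof}
With $p':=pe^{-3\lambda}$ and $B':=Be^{-2\lambda}$, the recursion reads
\begin{align*}
\hat J-J&=f(p,B,J)+f(p,B,-\hat J),\\
\lambda&=G(-p',B',\hat J)-G(p,B,-\hat J),\\
J'-\hat J&=f(-p',B',\hat J)+f(-p',B',-J').
\end{align*}
Here $\hat J=(2+o(1))p$, $\lambda=(2+o(1))pL$ and $J'=o(p)$. With \eqref{drift} and \eqref{crudeR}, this gives the values of $\Phi$ and $\Theta$. The function $f$ is Lipschitz, and $G$ is only evaluated at the charges $\pm\hat J\neq0$, so we may differentiate. The first two equations give
$$d\hat J=(2+o(1))\,dp+O(|dB|+|dJ|),\qquad d\lambda=(2+o(1))L\,dp+O(L)(|dB|+|dJ|).$$
Therefore $dB'=(1+o(1))\,dB+o(p)\,d\lambda$ and
$$dp-dp'=(1-e^{-3\lambda})\,dp+3p'\,d\lambda=(12+o(1))pL\,dp+O(pL)(|dB|+|dJ|).$$
Now add the first and the third equation and use \eqref{df}. We get
$$d\Phi=2(dp-dp')-4(dB+dB')+O(p)\big(|dp|+|dp'|+|dB|+|dB'|+|dJ|+|d\hat J|+|dJ'|\big).$$
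Since $dJ'=dJ+d\Phi$, the claims on $\Phi$ follow. The bounds for the derivatives of $\Theta$ follow by differentiating \eqref{recR} for $i=2m$.
\end{proof}

From one pair to the next, $(p,B,J)$ changes to $(pe^{-3\Theta},Be^{-2\Theta},J+\Phi)$. So, in the region of Lemma \ref{fine}, the mean value theorem gives
\begin{equation}\label{second}
\Phi_{m+1}=(1+O(pL))\,\Phi_m-(72+o(1))p^2L\Theta+(16+o(1))B\Theta .
\end{equation}

\begin{lemma}\label{noskip}
If $J_1,\dots,J_{2n}\geq0$, then $J_1,\dots,J_{2n-1}>0$ and $b\leq2a\delta$.
\end{lemma}
\begin{proof}
The odd charges are positive by \eqref{stepsize}. Consider a pair with $J=0$. Then $\hat J\leq(2+o(1))p$, and $J'\geq0$ together with \eqref{drift} gives
\begin{equation}\label{Bbound}
8B\leq(12+o(1))p^2L .
\end{equation}
For the first pair, this yields $b\leq2a\delta$.

Suppose that $J_{2m}=0$ for some $1\leq m<n$. Then $\Phi_m\leq0\leq\Phi_{m+1}$. Estimate \eqref{Bbound} holds for the pair $m+1$. It also holds for the pair $m$, because $\Theta=o(1)$. By \eqref{drift}, $J_{2m-2}=-\Phi_m\leq9B=o(p)$. So \eqref{second} applies and gives $\Phi_{m+1}\leq-47p^2L\Theta<0$. This is a contradiction.
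\end{proof}

\section{Existence of Nested Solutions}\label{secEx}

\subsection{Embeddedness}
Let $\Gamma_i$ be the $i$-th sheet of a stack. Let $D_i$ be the closed region bounded by $\Gamma_i$, the axis, and the horizontal segments that join the ends of $\Gamma_i$ to the axis.

\begin{lemma}\label{embedded}
If $a$ is small enough, then every stack is embedded and $D_1\supset D_2\supset\dots\supset D_{2n}$.
\end{lemma}
\begin{proof}
For $1\leq i<2n$, let $\rho_i$ be the scale of the $i$-th neck. Let $S_i$ be the semicircle of radius $\rho_i$ through this neck whose center lies on the axis, on the side of the two adjacent sheets. We claim that, apart from the neck itself,
\begin{itemize}
\item $\Gamma_{i+1}$ lies strictly inside $S_i$, and
\item $\Gamma_i$ and the horizontal segment at its other end lie strictly outside $S_i$.
\end{itemize}
This implies the lemma. Indeed, let $C_i$ be the closed half disc bounded by $S_i$, with the small piece beyond the level of the neck removed. The claim gives $D_{i+1}\subset C_i\subset D_i$, and $\Gamma_i$ meets $C_i$ only in the $i$-th neck. So $\Gamma_i$ meets $\Gamma_{i+1}$ only there. It does not meet $\Gamma_j\subset C_{i+1}\subset C_i$ for $j\geq i+2$, because the $i$-th neck lies outside $S_{i+1}$. Each single sheet is embedded, as it consists of two graphs over $r$, one above the other.

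To prove the claim, we follow either sheet away from the neck and normalize it as in Lemma \ref{shape}. From now on $a$ and $b$ denote the normalized parameters, and $M:=|a|+b$. Put $J:=J_i$, and let $\varsigma=1$ for $\Gamma_{i+1}$ and $\varsigma=-1$ for $\Gamma_i$. The sheet starts with charge $\varsigma J$ and ends with a charge $\varsigma J^*$, where $0\leq J^*\leq C(J+M)$. We first note that
\begin{equation}\label{alt}
J\geq M/2\qquad\textrm{or}\qquad\varsigma(a-2b)\geq M/2 .
\end{equation}
For odd $i$, the first alternative holds by \eqref{stepsize}. For even $i$, the sheet $\Gamma_{i+1}$ has positive and $\Gamma_i$ has negative orientation, so $\varsigma a>0$. By \eqref{drift}, $J\geq J_i-J_{i+2}\geq7b-o(|a|)$. Hence $J<M/2$ implies $b<|a|/12$, which gives the second alternative.

We now fix a small radius $r_1$ and afterwards take the parameters small.

\step{Step 1: Near the Neck}
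By \eqref{k2a} and \eqref{alt}, we have $\varsigma(k_2-1)>0$ for $r\leq2r_1$. The sheet and $S_i$ are graphs over $r$ that start at the same point. Their slopes are $\tan\psi$ with $\sin\psi=rk_2$, and $k_2=1$ on $S_i$. So the sheet lies strictly on the claimed side.

\step{Step 2: Away from the Axis}
The center of $S_i$ is $(0,1+O(J^2))$. By \eqref{bulk} and \eqref{alt}, the part of the sheet with $r\geq r_1$ lies strictly on the claimed side. On the far hemisphere $\varphi_0\geq\varphi_0(\pi/2)$. So there, the distance from $S_i$ is at least $c_1(\ell(J)+M)$, with $c_1>0$ independent of $r_1$.

\step{Step 3: Near the Far Pole}
We apply \eqref{k2b} to the second half of the sheet. After time reversal, it starts with charge $-\varsigma J^*$. Since $R=1+O(\ell(J)+M)$, we get
$$\varsigma(k_2-1)\leq C(\ell(J)+M)\log\frac1r\qquad\textrm{for }r\leq r_1 .$$
We compare slopes again. As $r$ decreases from $r_1$, the vertical gap between the sheet and $S_i$ shrinks by at most $Cr_1^2\log(1/r_1)(\ell(J)+M)$. For small $r_1$, a gap of at least $\frac12c_1(\ell(J)+M)$ remains. The horizontal segment at the far end has length $O(J^*)$, and over it the height of $S_i$ varies by only $O((J^*)^2)$. This proves the claim.
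\end{proof}

\subsection{Closing the Orbit}
\begin{proof}[Proof of Theorem \ref{thmA}]
Fix $a_0$ so small that the preceding lemmas hold for $a\leq a_0$. A stack has area at least $2\pi$, and its volume is bounded by Lemma \ref{embedded}. Lemmas \ref{never} and \ref{noskip} give $c_0a\delta\leq b\leq2a\delta$. So, by \eqref{sigma}, every stack satisfies
\begin{equation}\label{sigmabounds}
c\,\delta^{3/2}\leq\sigma\leq C\delta ,
\end{equation}
with constants independent of $n$. Let $\sigma_0$ be the value of the left-hand side at $a=a_0$. Given $\sigma_*\in(0,\sigma_0]$, choose $a_1\in(0,a_0)$ such that the right-hand side is less than $\sigma_*$ at $a=a_1$.

Fix $n\in\N$. In the trapezoid $\{a_1\leq a\leq a_0,\ 0\leq b\leq a\}$, consider the relatively open set
$$U:=\{(a,b)\ |\ J_1,\dots,J_{2n}>0\}.$$
It contains the side $b=0$ by Lemma \ref{never}. Its closure misses the side $b=a$ by Lemma \ref{noskip}. At a point of the relative boundary $\partial U$, all of $J_1,\dots,J_{2n}$ are nonnegative and one of them vanishes. By Lemma \ref{noskip}, only $J_{2n}$ can vanish. So every point of $\partial U$ defines a stack with $2n$ sheets.

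The compact set $\partial U$ separates two opposite sides of the trapezoid. It therefore contains a connected subset that meets the other two sides, $a=a_1$ and $a=a_0$. By \eqref{sigma} and Lemma \ref{neck}, $\sigma$ is continuous on $\partial U$. By \eqref{sigmabounds}, it takes the value $\sigma_*$. The corresponding stack is embedded by Lemma \ref{embedded} and has exactly $2n$ bulges. We choose it as $\Sigma_{n,\sigma_*}$.

Finally, \eqref{sigmabounds} shows that $a\to0$ as $\sigma_*\to0$, uniformly in $n$. Then each sheet has energy $4\pi+o(1)$ by Lemma \ref{neck}.
\end{proof}

\section{Structure of Solutions with Small Volume}\label{secThin}
Throughout this section, we consider a sequence of solutions with
$$R_{\max}=1\qquad\textrm{and}\qquad V\to0 .$$
We assume no bound on the energy or on $a$ and $b$. We omit the index of the sequence and pass to subsequences freely. Since $A\geq2\pi$, we have $|b|=o(|a|)$. We fix a point of the profile with $r=1$ and call it the \emph{outer point}. There $\psi=\frac\pi2$ modulo $2\pi$.

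\subsection{A Priori Estimates}
\begin{lemma}\label{apriori}
We have $a,b\to0$. Near any sequence of points with $r\to1$, the profiles converge smoothly, after vertical translation, to the profile of the unit sphere with one of its two orientations. In particular, $J\to0$ at these points.
\end{lemma}
\begin{proof}
The proof is divided into four steps.

\step{Step 1: $a$ Is Bounded}
Equation \eqref{FI} at the outer point bounds $a$ from below. Suppose that $a\to\infty$. By \eqref{FI}, no point with $r\geq\frac12$ has $\sin\psi=-1$. Choose a regular value $\varrho\in[\frac12,\frac34]$ of $r$ such that $\Omega\cap\{r=\varrho\}$ has length at most $CV$. Let $[t_-,t_+]$ be the component of $\{r\geq\varrho\}$ that contains the outer point. Its length $T$ is at least $2\log\frac43$.

Together with a segment of the line $r=\varrho$, this arc bounds a domain $\Omega'$. No other arc of the profile enters $\Omega'$. Indeed, an outermost such arc would have $\Omega$ on its outer side, and so $\sin\psi=-1$ at its rightmost point. Hence $\Omega'\subset\Omega$, and Green's theorem gives
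$$\Big|\int_{t_-}^{t_+}g(r)z_t\,dt\Big|\leq C\|g\|_{C^1}V\qquad\textrm{for all }g\in C^1([\varrho,1]).$$
Integrating by parts and using \eqref{Jt}, we get
$$-2\int_{t_-}^{t_+}J\cos\psi\,dt=\int_{t_-}^{t_+}(3ar^2z_t-4br^2)\log\frac r\varrho\,dt .$$
So integrating \eqref{FI} yields
\begin{equation}\label{smallkin}
\int_{t_-}^{t_+}\psi_t^2\,dt\leq T+CaV+C|b|T=o(aT).
\end{equation}

Next we bound $J$ on $[t_-,t_+]$. Its oscillation is at most $2aT$. If $J\geq j>0$ on the whole interval, then \eqref{FI} gives $\cos\psi\leq a/j$. Since $r$ increases from $\varrho$ to $1$, we get $j\leq CaT$. The case $J\leq-j$ follows by time reversal. Thus $|J|\leq CaT$, and $\psi_t^2\leq CaT$ by \eqref{FI}.

Eliminating $J$ from \eqref{FI} and \eqref{EQ} gives
$$(\psi_t\cos\psi)_t=\tfrac12ar^3+\big(\cos^2\psi+\tfrac12\sin^2\psi-br^2-\tfrac32\psi_t^2\big)\sin\psi .$$
We integrate this and use \eqref{smallkin}. The result is $aT/16\leq C\sqrt{aT}+o(aT)$, which is impossible.

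\step{Step 2: $J$ Is Bounded on $\{r\geq0.9\}$}
Suppose that $j:=|J(t_1)|\to\infty$ and $r(t_1)\geq0.9$. By time reversal, we may assume $J(t_1)>0$. On $[t_1-1,t_1]$ we have $J=j+O(1)$. So \eqref{FI} gives $\cos\psi\leq C/j$ and $\psi_t^2\leq2j|\cos\psi|+C$. We multiply \eqref{EQ} by $\sin\psi$ and integrate by parts over this interval:
$$j\int\sin^2\psi\,dt=\big[\psi_t\sin\psi\big]-\int\psi_t^2\cos\psi\,dt+O(1)\leq2j\int\cos^2\psi\,dt+C\sqrt j .$$
Hence $\int\cos^2\psi\,dt\geq\frac13-o(1)$, and therefore $\int\cos\psi\,dt\leq-\frac15$. It follows that $r(t_1-1)\geq0.9\,e^{1/5}>1$, a contradiction.

\step{Step 3: $a\to0$}
By Step 2, \eqref{FI} and \eqref{sys}, the curvature of the profile and all its derivatives are bounded on $\{r\geq0.9\}$. Since $r\leq1$, there is $c_1>0$ such that $|\cos\psi|\leq\frac12$ on $\{r>1-4c_1\}$. Put the outer point at height $0$ and consider the rectangle $(1-4c_1,1]\times[-c_1,c_1]$. In it, every component of the profile that meets $\{r>1-2c_1\}$ is a graph over the whole interval $|z|\leq c_1$.

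The rightmost graph passes through the outer point and has $\Omega$ on its left. Since $V\to0$, there is a next graph, it has the opposite orientation, and the area between the two tends to zero. So they converge smoothly to the same curve. Let $a_\infty$ be the limit of $a$. We evaluate \eqref{FI} on the two graphs at $z=0$. This shows that the squared curvature of the limit at $z=0$ equals both $1+a_\infty$ and $1-a_\infty$. Hence $a_\infty=0$.

\step{Step 4: The Limit}
By the previous steps, the orbits through points with $r\to1$ converge locally smoothly to an orbit with $a=b=0$ and $r\leq r(0)=1$. Its charge is constant.

Suppose that $J>0$. By \eqref{FI}, $\psi$ oscillates periodically between two simple zeros of $\sin^2\psi-2J\cos\psi$. So $rH=\psi_t+\sin\psi$ is periodic and not identically zero, and $r^2E=(rH)^2+J^2$ is periodic. By \eqref{Et}, $E_t=JH^2$. Hence $r$ is multiplied by a fixed factor less than $1$ in each period, and it is unbounded as $t\to-\infty$. This is a contradiction, and $J<0$ is excluded by time reversal.

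So $J=0$ and $\psi_t=\pm\sin\psi$. Since $r$ has a maximum, the limit is the unit sphere.
\end{proof}

\subsection{Identification with a Stack}
\begin{lemma}\label{isstack}
Eventually, and up to time reversal, the solutions are stacks. If $2n$ is the number of sheets, then $n\delta\to0$.
\end{lemma}
\begin{proof}
By Lemma \ref{apriori}, every point with $r\to1$ lies on a sheet to which the recursion applies. We have $a\neq0$, since otherwise $b=0$, $J\equiv0$, and the surface is the unit sphere. Put $\delta:=\ell(|a|)$.

\step{Step 1: The Sign of $a$}
Consider a sheet with $R_i\to1$ and $s_ia<0$. By \eqref{crudeJ}, $J_{i-1}-J_i=(2+o(1))|a|$. So $J_{i-1}\geq(1-o(1))|a|$ or $J_i\leq-(1-o(1))|a|$. In either case, there is a further sheet behind this neck. By \eqref{crudeR}, its radius exceeds $R_i$ by at least $(1-o(1))\delta$. Since all radii are at most $1$, we have shown
\begin{equation}\label{inside}
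s_ia<0\quad\Longrightarrow\quad R_i\leq1-(1-o(1))\delta .
\end{equation}
The sheet through the outer point has $s=1$ and $R=1$. Hence $a>0$, and then $b>0$.

\step{Step 2: The Outer Sheet Ends in a Pole}
We give this sheet the index $1$. Then $J_1-J_0=(2+o(1))a$. By time reversal we may assume $J_0+J_1\geq0$, so $J_0\geq-(1+o(1))a$.

Suppose that $J_0\neq0$. Then there is a sheet with index $0$. From $R_0\leq1$ and \eqref{crudeR} we get $J_0\leq o(a)$. Next,
$$J_{-1}=J_0+(2+o(1))a\geq(1-o(1))a>0 .$$
So there is a sheet with index $-1$. It has positive orientation, and
$$\log R_{-1}=\ell(J_{-1})+\ell(J_0)+o(\delta)\geq-o(\delta).$$
The height of its bulge differs from that of the outer point by $O(\delta)$. So it meets the horizontal line through the outer point at a radius $r\geq1-o(\delta)$.

Now follow this line from the outer point towards the axis until it first leaves $\Omega$. This happens at a point with $r\geq1-o(\delta)$ and $\sin\psi\leq0$. By Lemma \ref{apriori}, that point lies on a sheet of negative orientation. This contradicts \eqref{inside}. Hence $J_0=0$.

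\step{Step 3: The Number of Sheets}
We are now in the setting of Lemma \ref{pair}. The surface is compact, so there is a first index $N\geq1$ with $J_N\leq0$. Lemma \ref{never} gives $b>c_0a\delta$. Hence $V/A=2b/(3a)\geq c\delta$.

Each sheet with $R_i\geq\frac12$ has area at least $1$. So there are at most $CV/\delta$ such sheets. By \eqref{crudeR}, consecutive radii differ by $O(\delta)$. As $V\to0$, we conclude that $R_i=1+o(1)$ for all $i\leq N$ and that $N\delta\to0$.

By \eqref{drift}, $-9b\leq\Phi\leq Ca\delta$. So the even charges up to the index $N$ are $o(a)$, and the odd ones are $(2+o(1))a$. In particular, $N$ is even.

\step{Step 4: $J_N=0$}
Suppose that $J_N<0$. Then there is a sheet $N+1$. Since $J_{N+1}=(2+o(1))a$, there is also a sheet $N+2$. The bulges of the sheets $N-1,\dots,N+2$ have heights within $O(\delta)$ of each other. Each of these sheets meets the horizontal line through the bulge $N$ exactly once, at a radius $q_i=R_i-O(\delta^2)$. By \eqref{crudeR},
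$$q_{N-1}-q_N=(2+o(1))\delta,\qquad q_{N+1}-q_N=o(\delta),\qquad q_{N+1}-q_{N+2}=(2+o(1))\delta .$$
The simple arc from $q_N$ to $q_{N+1}$ lies below the line. Since $J_N<0$, its neck has $\sin\psi=-1$. So, up to $o(1)$, the angle $\psi$ runs from $\frac{3\pi}2$ to $\pi$ on sheet $N$, then to $2\pi$ through the neck, and then to $\frac{5\pi}2$. Its total change is $\pi+o(1)$. By the theorem of turning tangents, $q_N<q_{N+1}$. Altogether,
$$q_{N+2}<q_N<q_{N+1}<q_{N-1}.$$
The arcs from $q_{N-1}$ to $q_N$ and from $q_{N+1}$ to $q_{N+2}$ both lie above the line, and their ends are interlaced. So they intersect, which contradicts embeddedness. Hence $J_N=0$.
\end{proof}

\section{Uniqueness and Asymptotics}\label{secUniq}
In this section, we consider stacks with $2n$ sheets and $n\delta\to0$. We put $L:=\log\frac1a$, so that $\delta=aL$.

\begin{lemma}\label{asym}
Uniformly in $i$ and $m$, we have $R_i=1+o(1)$ and
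$$J_{2m-1}=(2+o(1))a,\qquad J_{2m}=(48+o(1))\,m(n-m)\,a\delta^2 .$$
Moreover $b=(\frac32+o(1))a\delta$ and $\sigma\sqrt n=(\frac3{\sqrt2}+o(1))\delta$.
\end{lemma}
\begin{proof}
By Lemmas \ref{pair} and \ref{noskip}, $\Theta\leq C\delta$ and $|\Phi|\leq Ca\delta$ for all pairs. Hence $R_i=1+o(1)$ and $J_{2m}=o(a)$, and the formula for $J_{2m-1}$ follows from \eqref{crudeJ}. So Lemma \ref{fine} applies to all pairs, with $p=(1+o(1))a$. Since $\sum_m\Phi_m=0$, it gives the formula for $b$. The formula for $\sigma$ follows from \eqref{sigma} and $A=(8\pi+o(1))n$.

Equation \eqref{second} now reads
$$\Phi_{m+1}-\Phi_m=-(96+o(1))a\delta^2+O(\delta)\Phi_m .$$
Together with $\sum_m\Phi_m=0$ and $n\delta\to0$, this gives $\max_m|\Phi_m|\leq Cna\delta^2$. So the last term is $o(a\delta^2)$. Thus the sequence $m\mapsto J_{2m}$ has second differences $-(96+o(1))a\delta^2$, and it vanishes at $m=0$ and $m=n$. The formula for $J_{2m}$ follows from the discrete maximum principle.
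\end{proof}

\begin{lemma}\label{unique}
Consider two such stacks with the same $n$, and suppose that the quotient of their isoperimetric ratios tends to $1$. Let $\Delta$ denote the difference of a quantity between them. Then eventually
$$|\Delta\log a|+|\Delta\log b|+\max_i|\Delta\log R_i|\leq C|\Delta\log\sigma| .$$
In particular, the stacks coincide if they have the same isoperimetric ratio.
\end{lemma}
\begin{proof}
Put $\alpha:=\Delta\log a$, $\beta:=\Delta\log b$ and $\nu:=|\alpha|+|\beta|$. By Lemma \ref{asym}, $\nu\to0$. Let $\xi_m:=\Delta\log R_{2m-1}$ and $\zeta_m:=\Delta J_{2m}/a$, so that $\xi_1=\zeta_0=\zeta_n=0$. For the $m$-th pair, $\Delta\log p=\alpha+3\xi_m$ and $\Delta\log B=\beta+2\xi_m$.

For $1\leq m<n$, Lemma \ref{asym} gives $J_{2m}\geq a^3$ for both stacks, so $\log(1/J_{2m})\leq3L$. Lemma \ref{fine} and the mean value theorem yield
\begin{align}
\zeta_m-\zeta_{m-1}&=\delta\big[(24+o(1))(\alpha+3\xi_m)-(12+o(1))(\beta+2\xi_m)+O(|\zeta_{m-1}|)\big],\label{zeta}\\
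|\xi_{m+1}-\xi_m|&\leq C\delta\big(\nu+|\xi_m|+|\zeta_{m-1}|+|\zeta_m|\big),\nonumber
\end{align}
for $m\leq n$ and $m<n$ respectively. By the discrete Gronwall inequality,
$$|\xi_m|+|\zeta_m|\leq Cn\delta\nu=o(\nu).$$
The bound for the derivatives of $\lambda$ in Lemma \ref{fine} then gives $\Delta\log R_i=o(\nu)$ for even $i$ as well. Summing \eqref{zeta} over $m$ shows $\beta=2\alpha+o(\nu)$.

Each half sheet has area $2\pi R^2w$, and $w$ is Lipschitz. So $\Delta\log A=o(\nu)$, and \eqref{sigma} gives
$$\Delta\log\sigma=\beta-\alpha+o(\nu)=\alpha+o(\nu).$$
Hence $\nu\leq C|\Delta\log\sigma|$. Finally, a stack is determined by $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By \eqref{thin}, it suffices to treat the hypothesis on the volume. If the theorem fails, there is a sequence of counterexamples with $R_{\max}=1$ and $V\to0$. By Lemma \ref{isstack}, they are stacks with $2n$ sheets and $n\delta\to0$. By Lemma \ref{asym}, $\sigma n^{3/2}\to0$.

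By Theorem \ref{thmA}, the surfaces $\Sigma_{n,\sigma}$ then satisfy $\sigma\W^{3/2}\to0$. So by \eqref{thin} and Lemma \ref{isstack}, they are also stacks with $n\delta\to0$. By Lemma \ref{unique}, the two sequences eventually coincide. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By \eqref{thin} and Lemma \ref{isstack}, the surfaces are stacks with $n\delta\to0$. All radii tend to $1$, and the heights of all bulges agree up to $O(n\delta)$. So (1) follows from Lemmas \ref{neck} and \ref{embedded}.

The convergence to a catenoid is part of Lemma \ref{neck}, and $\epsilon_i=(\frac12+o(1))J_i$. By Lemma \ref{asym},
$$\delta=\Big(\frac{\sqrt2}3+o(1)\Big)\kappa,\qquad L=(1+o(1))|\log\kappa| .$$
Inserting this into the formulas for the charges gives (2).

To prove (3), we fix $n$ and let the ratio vary. By Lemma \ref{unique}, the numbers $a$, $b$ and $R_i$ are locally Lipschitz functions of $\sigma$. By Lemma \ref{neck}, so are the curvatures at the two poles. The profile consists of two caps and an orbit segment of finite length, so the surfaces depend locally Lipschitz on $\sigma$ in $C^4$. Equation \eqref{EL} says that the first variation of $\W+\frac a2V-\frac b2A$ vanishes. Hence, for almost every $\sigma$,
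$$\sigma\frac{d\W}{d\sigma}=-\frac{bA}3=-(4\pi+o(1))\frac{n\delta^2}L=-\Big(\frac{8\pi}9+o(1)\Big)\frac{n\kappa^2}{|\log\kappa|}.$$
The error is uniform as $\sigma n^{3/2}\to0$. Since $\W\to8\pi n$ as $\sigma\to0^+$, integration gives (3).

For the converse, recall that the surfaces $\Sigma_{n_k,\sigma_k}$ are stacks with $a\to0$. Their sheets are almost round, and consecutive radii have quotient $1+o(1)$. So Hausdorff convergence to a sphere forces $R_i=1+o(1)$ for all $i$. By \eqref{stepsize}, each pair then has $\Theta\geq c\delta$, and hence $n\delta\to0$. Lemma \ref{asym} gives $\sigma n^{3/2}\to0$, and therefore $\sigma\W^{3/2}\to0$.
\end{proof}

\appendix
\section{Passage through a Neck}\label{app}
We prove Lemmas \ref{neck} and \ref{shape}. By scaling and reflection, we may assume $\rho=1$ and $s=1$. The case $J=0$ is the cap with $h=2$, which is covered by Steps 4 and 5 with $\epsilon=0$. So let $J=2\varsigma\epsilon\neq0$ with $\varsigma=\pm1$.

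We obtain the derivative bounds from Cauchy's estimates. For this purpose, $a$ and $b$ are allowed to be small complex numbers, and $\epsilon$ is a small complex number with $|\arg\epsilon|<\frac\pi4$. We extend $\ell$ holomorphically by $\ell(J)=J\log\frac1{2\epsilon}$. In this appendix $M:=|a|+|b|$, which is comparable to $|P|+|B|$.

\step{Step 1: Coordinates near the Pole}
Near the equilibrium $(0,0,2,0)$, the functions $(r,\psi,E)$ are analytic coordinates on the manifold \eqref{con}. Write the cap with pole curvature $h$ as $\psi=\Psi(r,h)$ and $E=\mathcal E(r,h)$. Then $\Psi(0,h)=0$ and $\mathcal E(0,h)=h^2$. We define new analytic coordinates $(r,y,h)$ by
$$E=\mathcal E(r,h),\qquad y:=\psi-\Psi(r,h).$$
The planes $\{y=0\}$ and $\{r=0\}$ are invariant. The coordinate $h$ is constant along orbits in both, in the first by construction and in the second by \eqref{Et}. So $y_t$ is divisible by $y$, and $h_t$ is divisible by $ry$.

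On $\{r=0\}$ we have $y_t=-\sin y$. For $a=b=0$ we have $E=h^2$, and \eqref{con} gives $\gamma=hy$ to first order. So \eqref{Et} gives $h_t=\frac12h^2ry$ to leading order. Dividing by $(\log r)_t=\cos\psi$, we obtain
\begin{equation}\label{dulac}
\frac{d\log(ry)}{d\log r}=O(|r|+|y|),\qquad\frac{dh}{d\log r}=ry\big(2+O(|r|+|y|+|h-2|+M)\big).
\end{equation}
We fix a small $r_0>0$ and use these coordinates for $|r|,|y|,|h-2|\leq2r_0$.

\step{Step 2: The Catenoid}
The initial data are $r=\epsilon$, $\psi=\varsigma\frac\pi2$ and $\gamma=2\varsigma$, while $H=O(\epsilon)$ is the small root of \eqref{con}. They are analytic in $\epsilon$. For $\epsilon=0$, the orbit is
$$r=0,\qquad\sin\psi=\frac\varsigma{\cosh t},\qquad\cos\psi=\tanh t,\qquad H=2\cos\psi,\qquad\gamma=2\sin\psi .$$
On every bounded time interval, the actual orbit is $O(\epsilon)$-close to this one, with all derivatives. So $r=\epsilon\cosh t\,(1+O(\epsilon))$. For real data, this gives the convergence to a half catenoid and shows $\cos\psi>0$ for $t>0$.

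Fix $T$ with $\cosh T\geq2/r_0$. At time $T$, the orbit lies in the chart of Step 1. There $h=2+O(\epsilon)$, and
$$\mu:=\frac{ry}{\varsigma\epsilon}\qquad\textrm{satisfies}\qquad\mu=1+O(\cosh^{-2}T)+O(\epsilon).$$

\step{Step 3: The Intermediate Region}
We integrate \eqref{dulac} along the straight segment from $\log r(T)$ to $\log r_0$. On this segment $|d\log r|\leq2\,d\log|r|$. As long as $|\mu-1|\leq\frac14$, we have $|y|\leq2|\epsilon/r|$. So $\log\mu$ changes by at most $Cr_0$, and $h$ changes by $O(|\ell(J)|)$. If $r_0$ is small, a continuity argument shows that the orbit stays in the chart and that $|\mu-1|\leq\frac14$ on the whole segment. The result is holomorphic in $(a,b,\epsilon)$.

Since $T$ can be taken arbitrarily large, the same estimate shows that $\mu\to1$ whenever $|r|$ and $|\epsilon/r|$ tend to zero. Let $h_0$ be the value of $h$ at $r=r_0$. We conclude
\begin{equation}\label{h0}
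h_0=2+(1+o(1))\ell(J),\qquad|h-h_0|\leq C|\epsilon|\log\frac1{|r|},\qquad\int y\,dr=\big(\tfrac12+o(1)\big)\ell(J).
\end{equation}

Now compare the orbit with the cap of pole curvature $h_0$. By \eqref{h0},
$$\psi-\Psi(r,h_0)=y+O\Big(|\epsilon r|\log\frac1{|r|}\Big)=O(|\epsilon/r|).$$
So up to $r=r_0$, the integrals $\int r^2\,dt=\int r\,dr/\cos\psi$ and $\int r^3\sin\psi\,dt=\int r^2\tan\psi\,dr$ differ from those of the cap by $O(\epsilon)$. The height $z=\int\tan\psi\,dr$ exceeds that of the cap by $(\frac12+o(1))\ell(J)$. The part from Step 2 contributes only $O(\epsilon)$ to each of these quantities.

\step{Step 4: Proof of Lemma \ref{neck}}
At $r=r_0$, the orbit is $O(\epsilon)$-close to this cap. It remains so for any bounded further time. The cap is close to the unit sphere, so both orbits cross $\psi=\frac\pi2$ transversally. This gives the bulge, the height, and the convergence to a hemisphere. Since $H$ is bounded, the energy is $2\pi+o(1)$.

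For the arc from the neck to the bulge, we define
$$G:=-\log R,\qquad v:=\frac3{2R^3}\int r^3\sin\psi\,dt,\qquad w:=\frac1{R^2}\int r^2\,dt .$$
Then $\bar J-J=Pv-2Bw$ by \eqref{Jt}. Let $R_c$ be the bulge radius of the cap, so that $R=R_c+O(\epsilon)$. For the cap, scaling shows that $\log\frac2{h_0R_c}$, $v$ and $w$ are analytic functions $G_0$, $v_0$ and $w_0$ of $(aR_c^3,bR_c^2)$. The round sphere gives $G_0(0)=0$ and $v_0(0)=w_0(0)=1$. Together with \eqref{h0}, we obtain
$$G=G_0(P,B)+\ell(J)G_1,\qquad v=v_0(P,B)+O(J),\qquad w=w_0(P,B)+O(J),$$
where $G_1$ is bounded and $G_1=\frac12+o(1)$.

The function $R$ is holomorphic and close to $1$. So $(a,b)\mapsto(P,B)$ is biholomorphic near $0$, uniformly in $J$. Thus $G_1$, $v$ and $w$ are holomorphic functions of $(P,B)$ in a fixed polydisc and of $J$ in two fixed sectors. We apply Cauchy's estimates on discs of fixed radius in $P$ and $B$, and on discs of radius $|J|/2$ in $J$. They show that $\partial_PG_1$, $\partial_BG_1$ and all first derivatives of $v$ and $w$ are bounded, and that $J\partial_JG_1=o(1)$. Lemma \ref{neck} follows.

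\step{Step 5: Proof of Lemma \ref{shape}}
Now all parameters are real. In the region of Step 2 we have $k_2=(1+o(1))\varsigma\epsilon/r^2$, and this is of order $1/\epsilon$. So \eqref{k2a} and \eqref{k2b} hold there. In the region of Step 3, \eqref{capk} gives
$$k_2=\frac h2+\frac{\tilde\mu\,\varsigma\epsilon}{r^2}+\frac{a-2b}{16}r^2+O\big(Mr^2(r^2+|h-2|)\big)\qquad\textrm{with }\tilde\mu\geq\tfrac12 .$$
By \eqref{dulac}, $\varsigma h$ is increasing in $r$. So $\varsigma(h-2)\geq-C\epsilon$, which gives \eqref{k2a} for small $r_*$. By \eqref{h0} and Step 4, $h/2=1/R+O(M+\epsilon\log\frac1r)$, which gives \eqref{k2b}.

For part (2), recall that away from the axis the profile is $O(\epsilon)$-close to the cap of pole curvature $h_0$, lifted by $(\frac12+o(1))\ell(J)$. For $a=b=0$, this lifted cap is a sphere of radius $2/h_0=1-(\frac12+o(1))\ell(J)$ with center at the height $1+o(\ell(J))$. This gives the first term in \eqref{bulk}.

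The first order effect of $a$ and $b$ on the cap with $h=2$ is the inward normal displacement $\phi$ of the unit sphere that is regular at $\theta=0$ and solves
$$\Delta(\Delta+2)\phi=a-2b,\qquad\phi(0)=(\Delta+2)\phi(0)=0 .$$
We have $\Delta\log\cos^2\frac\theta2=-1$ and $(\Delta+2)\sin^2\frac\theta2=1$. So $(\Delta+2)\varphi_0=-\log\cos^2\frac\theta2$, and $\phi=(a-2b)\varphi_0$. The remaining terms are $O(M^2)+o(\ell(J))$. Finally, $2\varphi_0=-\log(1-x)-x$ with $x=\sin^2\frac\theta2$, so $\varphi_0$ is positive and increasing. \qed

\end{document}
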